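# A short proof of the asymptotic profile theorem for second grade fluids in $\mathbb R^3$, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulaud proved that small, localized solutions of the second grade fluid equations in $\mathbb R^3$ approach a self-similar solution of the heat equation. In scaling variables his error is $O(e^{-\theta\tau})$ for $\theta<3/2$, under a smallness condition that degenerates as $\theta\to3/2$. We give a self-contained proof based on one weighted energy inequality and one pointwise Fourier bound. It needs a weaker smallness condition and reaches the endpoint $\theta=3/2$, which is optimal.

## 1. Introduction

### The result

Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^3)$, and $\|\cdot\|=\|\cdot\|_2$. The space $L^2(4)$ has norm $\|(1+|X|^2)^2f\|$, and $H^2(4)$ consists of the functions whose derivatives of order at most two lie in $L^2(4)$. The corresponding spaces of real divergence-free vector fields are $\mathbb L^2(4)$ and $\mathbb H^2(4)$.

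Let $\alpha,T>0$ and $\tau_0=\log T$. In scaling variables, the vorticity $W$ of a second grade fluid with unit viscosity solves

$$
\begin{gathered}
\partial_\tau Q-Q-\tfrac12X\cdot\nabla Q+\operatorname{curl}(Q\times U)=\Delta W,\qquad W(\tau_0)=W_0,\\
Q=(1-\alpha e^{-\tau}\Delta)W,\qquad U=\operatorname{curl}(-\Delta)^{-1}W,\qquad \operatorname{div}W=0.
\end{gathered}\tag{1}
$$

This is the system of [1] with its terms regrouped. Solutions are understood in the sense of distributions. Put

$$
G=(4\pi)^{-3/2}e^{-|X|^2/4},\qquad f_i=\operatorname{curl}(Ge_i),\qquad b=\frac12\int X\times W_0\,dX,\qquad \Omega=\sum_{i=1}^3b_if_i .
$$

Thus $b_i=\int p_i\cdot W_0$ with $p_i=\frac12e_i\times X$, as in [1]. The error to be estimated is

$$
\mathcal R(\tau)=\big\|(1-\alpha e^{-\tau}\Delta)\big(W(\tau)-e^{-(\tau-\tau_0)}\Omega\big)\big\|_{L^2(4)} .
$$

**Theorem 1.** *There are absolute constants $a_0,\varepsilon_0\in(0,1)$ and $C_0$ with the following property. Let $T\ge\alpha/a_0$, and let $W_0\in\mathbb H^2(4)$ satisfy*

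$$
\varepsilon:=\|(1-\alpha T^{-1}\Delta)W_0\|_{L^2(4)}\le\varepsilon_0 .
$$

*Then (1) has a unique solution $W\in C([\tau_0,\infty);\mathbb H^2(4))$, and*

$$
\mathcal R(\tau)\le C_0\,\varepsilon\, e^{-\frac32(\tau-\tau_0)}\qquad(\tau\ge\tau_0).
$$

*The exponent $3/2$ cannot be increased.*

This contains the main theorem of [1].

**Corollary 2** (Coulaud [1, Theorem 2.1]). *Let $0<\theta<3/2$, $T\ge T_0:=\max(1,\alpha/a_0)$ and $0<\gamma\le\gamma_0:=(\varepsilon_0/6)^2$. Suppose that $W_0\in\mathbb H^2(4)$ satisfies*

$$
\|W_0\|_{L^2(4)}^2+\|\nabla W_0\|^2+\frac\alpha T\|\Delta W_0\|^2+\frac{\alpha^2}{T^2}\big\||X|^4\Delta W_0\big\|^2\le\gamma\left(\tfrac32-\theta\right)^2 .
$$

*Then (1) has a unique solution in $C([\tau_0,\infty);\mathbb H^2(4))$, and*

$$
\mathcal R(\tau)\le4C_0\sqrt\gamma\left(\tfrac32-\theta\right)e^{-\theta(\tau-\tau_0)} .
$$

*Proof.* Since $(1+|X|^2)^4\le8(1+|X|^8)$ and $\alpha/T\le1$, the hypothesis gives $\varepsilon\le4\sqrt\gamma(\frac32-\theta)\le\varepsilon_0$. ∎

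**Normalization.** The conclusion is printed in [1] with $\tau$ in place of $\tau-\tau_0$ and $\gamma$ in place of $\sqrt\gamma$. These are slips, and the corrections are forced.

* The two versions of the profile differ by $(T-1)e^{-\tau}\Omega$. This is not $O(e^{-\theta\tau})$ when $T>1$, $b\ne0$ and $\theta>1$.
* For $W_0=\mu\,\partial_1f_3$ we have $b=0$, and we may take $\gamma$ of order $\mu^2$, uniformly in $T\ge T_0$. But $\mathcal R(\tau_0)\ge\mu\|\partial_1f_3\|$. So a bound $\mathcal R(\tau_0)\le C\gamma T^{-\theta}$ fails both as $\mu\to0$ and as $T\to\infty$.

Corollary 2 is the form that the argument in [1, §5.1] yields, since the functional estimated there controls $\mathcal R^2$. One recovers the printed inequality by replacing $b$ with $Tb$ and absorbing $T^\theta\gamma^{-1/2}$ into the constant.

### Previous work and what is new

Gallay and Wayne [4] obtained the profiles $f_i$, and the next term of the expansion, for the Navier–Stokes equations. Jaffal-Mourtada [5] treated second grade fluids in the plane. In $\mathbb R^3$, Cruz, Niche, Perusato and Rojas-Medar [2] used Fourier splitting to prove decay of the velocity in unweighted $H^1$ and to compare it with the linear flow. Their estimates do not control $\mathcal R$, which involves a weight and three derivatives of the velocity.

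The only earlier proof of Corollary 2 that I know is that of [1]. It adds a hyperviscosity and solves the regularized problem by the theory of sectorial operators. It then couples four energy estimates: one in a negative Sobolev space depending on $\theta$, one in $H^1$, one in $H^2$, and a weighted one. Finally it removes the regularization by compactness and refers to the literature for uniqueness.

The present proof makes three simplifications.

1. **There is only one energy estimate.** It is a variant of the weighted estimate of [1]. Its own dissipation controls the nonlinear terms, so the $H^1$ and $H^2$ estimates are unnecessary.
2. **A pointwise Fourier bound replaces the negative Sobolev estimate.** The transform of the error is $O(|\xi|^2)$ uniformly in time. This gives the endpoint rate, with constants free of $\theta$.
3. **There is no regularization.** We solve the equation along characteristics. This gives existence, uniqueness, time continuity and the energy identity together.

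The tools are classical. Fourier splitting is due to Schonbek [9]. For the passage from temporal to weighted decay in the Navier–Stokes equations, see Kukavica and Torres [7]. Transport formulations of second grade fluids appear in [3, 8], and contraction in a weaker norm is Kato's device [6]. No result of these papers, or of [1], is assumed below.

## 2. Undoing the scaling

Set $a=\alpha/T$ and assume $a\le1$. Throughout, $C$ denotes an absolute constant. Dependence on parameters is shown by subscripts. Define

$$
t=e^{\tau-\tau_0}\ge1,\qquad x=\sqrt t\,X,\qquad (w,q,u)(t,x)=(t^{-1}W,\ t^{-1}Q,\ t^{-1/2}U)(\tau,X).
$$

With $J=(1-a\Delta)^{-1}$ and $B=\operatorname{curl}(-\Delta)^{-1}J$, system (1) becomes

$$
\partial_tq+\operatorname{curl}(q\times u)=\Delta w,\qquad w=Jq,\qquad u=Bq, \tag{2}
$$

and $\|q(1)\|_{L^2(4)}=\varepsilon$. For divergence-free fields, $\operatorname{curl}(q\times u)=u\cdot\nabla q-q\cdot\nabla u$.

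The Fourier transform $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ identifies $L^2(4)$ with $H^4$. For $|\beta|\le2$, the symbol of $\partial^\beta J$ is bounded together with all its derivatives. Hence $J:\mathbb L^2(4)\to\mathbb H^2(4)$ is an isomorphism, and the solution class of Theorem 1 corresponds to $q\in C([1,\infty);\mathbb L^2(4))$.

The symbol of $B$ is bounded by $|\xi|^{-1}(1+a|\xi|^2)^{-1}$. Plancherel's theorem and Sobolev's inequality give

$$
\|Bf\|_6+\|\nabla Bf\|+a\|\nabla Bf\|_{H^2}\le C\|f\| . \tag{3}
$$

Cauchy–Schwarz gives $a\|\widehat{Bf}\|_1\le C\|f\|_{H^{-5/4}}$. Applying this to $f$ and to $\nabla f$, we obtain

$$
a\|Bf\|_\infty\le C\|f\|_{H^{-1}},\qquad a\|Bf\|_{C^1_b}\le C\|f\|_{H^{-1/4}} . \tag{4}
$$

We shall use the weight

$$
\sigma(t,x)=t+|x|^2,\qquad\text{for which}\qquad \sigma\ge t\ge1,\quad|\nabla\sigma|\le\sigma,\quad\Delta(\sigma^4)\le72\sigma^3 .
$$

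## 3. Local solutions

### Transport

Let $I=[t_0,t_1]\subset[1,\infty)$, and let $u\in C(I;C_b^1)$ be divergence free, with norm at most $L$. Its flow $\Phi_{t,s}$, from time $s$ to time $t$, consists of volume-preserving $C^1$ diffeomorphisms with

$$
|\Phi_{t,s}(x)-x|\le L|t-s|,\qquad|d\Phi_{t,s}|\le e^{L|t-s|}.
$$

So composition with $\Phi_{t,s}$ has norm at most $e^{CL|t-s|}$ on $H^1$ and on $L^2(4)$. By density of $C_c^\infty$, it is strongly continuous in $(t,s)$.

Suppose that $z\in C(I;L^2)$ and $\partial_tz+u\cdot\nabla z=F\in C(I;H^{-1})$. For $\psi\in C_c^\infty$, the function $(s,x)\mapsto\psi(\Phi_{t,s}(x))$ is $C^1$, has compact support, and is annihilated by $\partial_s+u\cdot\nabla$. Using it as a test function gives

$$
\langle z(t),\psi\rangle=\langle z(t_0),\psi\circ\Phi_{t,t_0}\rangle+\int_{t_0}^t\langle F(s),\psi\circ\Phi_{t,s}\rangle\,ds .
$$

This formula has two consequences. First, if $z(t_0)=0$, then

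$$
\sup_I\|z\|_{H^{-1}}\le|I|\,e^{CL|I|}\sup_I\|F\|_{H^{-1}} . \tag{5}
$$

Second, if $z,F\in C(I;L^2(4))$, the formula says that $t\mapsto z(t)\circ\Phi_{t,t_0}$ is $C^1$ in $L^2(4)$, with derivative $F(t)\circ\Phi_{t,t_0}$. Changing variables by the flow and differentiating, we get

$$
\frac d{dt}\int\sigma^4|z|^2=\int|z|^2(\partial_t+u\cdot\nabla)(\sigma^4)+2\int\sigma^4z\cdot F . \tag{6}
$$

### Existence and uniqueness

**Lemma 3.** *For each $M>0$ there is $\ell=\ell(a,M)>0$ such that, for every $q_0\in\mathbb L^2(4)$ of norm at most $M$, equation (2) has a solution $q\in C([t_0,t_0+\ell];\mathbb L^2(4))$ with $q(t_0)=q_0$. Solutions continuous in $\mathbb L^2(4)$ are unique on any interval.*

*Proof.* Let $I=[t_0,t_0+\ell]$. Let $\mathcal K$ be the set of $y\in C(I;H^{-1})$ with values in the closed ball of radius $2M$ of $\mathbb L^2(4)$. This ball is weakly compact, so $\mathcal K$ is complete for the distance of $C(I;H^{-1})$.

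Each $y\in\mathcal K$ is weakly continuous in $L^2(4)$ and, by interpolation, continuous in $H^{-1/4}$. By (4), $u=By$ belongs to $C(I;C^1_b)$, with norm at most $L=CM/a$. Consider the push-forward by its flow,

$$
P_{t,s}f=(d\Phi_{t,s}\,f)\circ\Phi_{s,t}.
$$

It is strongly continuous on $L^2(4)$, with norm at most $e^{CL\ell}$. It preserves divergence-free fields, because $\int P_{t,s}f\cdot\nabla\psi=\int f\cdot\nabla(\psi\circ\Phi_{t,s})$. Hence Cauchy's formula

$$
(\Gamma y)(t)=P_{t,t_0}q_0+\int_{t_0}^tP_{t,s}\,\Delta Jy(s)\,ds
$$

defines an element of $C(I;\mathbb L^2(4))$ of norm at most $e^{CL\ell}(1+C_a\ell)M$. This is at most $2M$ for small $\ell$. Since $\partial_t\,d\Phi_{t,s}=(du\circ\Phi_{t,s})\,d\Phi_{t,s}$, the field $q=\Gamma y$ solves

$$
\partial_tq+\operatorname{curl}(q\times By)=\Delta Jy,\qquad q(t_0)=q_0 . \tag{7}
$$

Now let $q_1,q_2\in\mathcal K\cap C(I;\mathbb L^2(4))$ be any solutions of (7) corresponding to $y_1,y_2\in\mathcal K$. Put $u_1=By_1$ and $z=q_1-q_2$. Then

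$$
\partial_tz+u_1\cdot\nabla z=z\cdot\nabla u_1-\operatorname{curl}\big(q_2\times B(y_1-y_2)\big)+\Delta J(y_1-y_2).
$$

Multiplication by an $H^2(\mathbb R^3)$ function is bounded on $H^1$, hence on $H^{-1}$. The $H^{-1}$ norm of the right side is therefore at most

$$
C\|\nabla u_1\|_{H^2}\|z\|_{H^{-1}}+C\|q_2\|\,\|B(y_1-y_2)\|_\infty+a^{-1}\|y_1-y_2\|_{H^{-1}} .
$$

By (3), (4) and (5),

$$
\operatorname{dist}(q_1,q_2)\le C_{a,M}\,\ell\,\big(\operatorname{dist}(q_1,q_2)+\operatorname{dist}(y_1,y_2)\big).
$$

For small $\ell$, the map $\Gamma$ is thus a contraction, and its fixed point is the required solution. The same inequality with $y_i=q_i$, applied on successive short intervals, proves uniqueness. ∎

## 4. The decay estimate

Define the profile and the error by

$$
h=t^{-2}\Omega(x/\sqrt t),\qquad k=(1-a\Delta)h,\qquad v=w-h,\qquad r=q-k=v-a\Delta v .
$$

A change of variables gives

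$$
\mathcal R(\tau)=t^{-7/4}\|\sigma^2r(t)\| . \tag{8}
$$

We have $\hat h=i(\xi\times b)e^{-t|\xi|^2}$, so $\partial_th=\Delta h$. Therefore

$$
\partial_tr=\Delta v+a\Delta^2h-\operatorname{curl}(q\times u). \tag{9}
$$

We first examine the data. By Cauchy–Schwarz, $\|\hat f\|_{C^2_b}\le C\|f\|_{L^2(4)}$. Expanding the identity $\xi\cdot\widehat W_0(\xi)=0$ at the origin shows that $\int W_0=0$ and that the matrix $\int X_jW_{0,l}\,dX$ is antisymmetric. By the definition of $b$, the first-order Taylor polynomial of $\widehat W_0$ is then $i\xi\times b$. The same is true of $\hat q(1)=(1+a|\xi|^2)\widehat W_0$ and of $\hat k(1)$. Consequently

$$
|b|\le C\varepsilon,\qquad\|r(1)\|_{L^2(4)}\le C\varepsilon,\qquad|\hat r(1,\xi)|\le C\varepsilon|\xi|^2 . \tag{10}
$$

By scaling, for $0\le j\le4$ and $1\le p\le\infty$,

$$
\|\sigma^2\nabla^jh\|_p+\|\sigma^2\nabla^jk\|_p\le C\varepsilon\,t^{\frac3{2p}-\frac j2}. \tag{11}
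$$

**Proposition 4.** *Let $a$ and $\varepsilon$ be smaller than suitable absolute constants. Suppose that a solution $q\in C([1,t_1];\mathbb L^2(4))$ of (2) satisfies*

$$
\|\sigma^2q(t)\|\le\sqrt\varepsilon\,t^{3/4}\qquad(1\le t\le t_1). \tag{H}
$$

*Then $\|\sigma^2r(t)\|\le C_0\,\varepsilon\,t^{1/4}$ on $[1,t_1]$, with $C_0$ absolute.*

*Proof.* By (3), (4) and (H),

$$
\|u\|_6+\|\nabla u\|+a\|u\|_{C^1_b}\le C\|q\|\le Ct^{-2}\|\sigma^2q\|\le C\sqrt\varepsilon\,t^{-5/4}. \tag{12}
$$

**Step 1: the Fourier bound.** We have $u\in L^2$, because $|\hat u|\le|\hat q|/|\xi|$ and $\hat q\in L^2\cap L^\infty$. Moreover $\hat q=(1+a|\xi|^2)\,i\xi\times\hat u$ and $\xi\cdot\hat u=0$. As $|\hat u|^2$ is even, we obtain a cancellation also used in [1]:

$$
(2\pi)^3\int q\times u\,dx=\int\hat q\times\overline{\hat u}\,d\xi=-i\int(1+a|\xi|^2)\,|\hat u|^2\,\xi\,d\xi=0 .
$$

Now use $|e^{-ix\cdot\xi}-1|\le|x||\xi|$, Hölder's inequality and $\||x|\sigma^{-2}\|_3=Ct^{-1}$:

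$$
|\widehat{q\times u}(\xi)|\le|\xi|\,\big\||x|\sigma^{-2}\big\|_3\,\|\sigma^2q\|\,\|u\|_6\le C|\xi|\,t^{-3}\|\sigma^2q\|^2 . \tag{13}
$$

The fields $r$, $v$ and $q\times u$ are continuous in time with values in $L^1$. So (9) gives, for every $\xi$,

$$
\partial_t\hat r+\frac{|\xi|^2}{1+a|\xi|^2}\,\hat r=a|\xi|^4\hat h-i\xi\times\widehat{q\times u}. \tag{14}
$$

Both terms on the right are bounded by $C\varepsilon|\xi|^2t^{-3/2}$. For the first, use $|\xi|^3e^{-t|\xi|^2}\le Ct^{-3/2}$. For the second, use (13) and (H). The damping coefficient is nonnegative and $t^{-3/2}$ is integrable on $[1,\infty)$, so (10) yields

$$
|\hat v(t,\xi)|\le|\hat r(t,\xi)|\le C\varepsilon|\xi|^2 . \tag{15}
$$

**Step 2: the energy inequality.** Put

$$
E=\|\sigma^2r\|^2,\qquad D=\|\sigma^2\nabla v\|^2+a\|\sigma^2\Delta v\|^2 .
$$

Since $v=r+a\Delta v$ and $|\nabla\sigma|\le\sigma$,

$$
\|\sigma^2v\|_{H^1}^2\le C(E+D). \tag{16}
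$$

Write (9) as

$$
\partial_tr+u\cdot\nabla r=\Delta v+r\cdot\nabla u+g,\qquad g=a\Delta^2h-u\cdot\nabla k+k\cdot\nabla u .
$$

The right side is continuous in $L^2(4)$, so (6) applies. Since $v\in H^2(4)$, integration by parts gives

$$
2\int\sigma^4r\cdot\Delta v=-2D+\int\Delta(\sigma^4)\,|v|^2 .
$$

Set $V=|u|+|\nabla u|$ and use $|r|^2\le2|v|^2+2a^2|\Delta v|^2$. We find

$$
E'+2D\le C\int(\sigma^3+V\sigma^4)\big(|v|^2+a^2|\Delta v|^2\big)+2\sqrt E\,\|\sigma^2g\| . \tag{17}
$$

We bound the right side in four parts, with $\eta\in(0,1)$ to be chosen.

*(i) The terms containing $\Delta v$.* One factor $a$ goes into $D$, and the other controls $\|V\|_\infty$ through (12):

$$
\int(\sigma^3+V\sigma^4)\,a^2|\Delta v|^2\le(a+a\|V\|_\infty)\,D\le C(a+\sqrt\varepsilon)\,D .
$$

*(ii) The other term containing $V$.* By Hölder's and Sobolev's inequalities, (12) and (16),

$$
\int V\sigma^4|v|^2\le\|u\|_6\|\sigma^2v\|_{12/5}^2+\|\nabla u\|\,\|\sigma^2v\|_4^2\le C\sqrt\varepsilon\,\Big(\frac Et+D\Big).
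$$

*(iii) The source.* By (11) and (12),

$$
\|\sigma^2g\|\le\|\sigma^2\Delta^2h\|+\|u\|_6\|\sigma^2\nabla k\|_3+\|\nabla u\|\,\|\sigma^2k\|_\infty\le C\varepsilon\,t^{-5/4}.
$$

Hence $2\sqrt E\,\|\sigma^2g\|\le\eta E/t+C\eta^{-1}\varepsilon^2t^{-3/2}$.

*(iv) The term $\int\sigma^3|v|^2$.* Distinguishing the cases $\sigma\ge t/\eta$ and $\sigma<t/\eta$, we see that

$$
\sigma^3\le\eta\,\sigma^4/t+\eta^{-3}t^3 .
$$

Splitting frequencies at $|\xi|=\rho$ and using (15), we also have

$$
\|v\|^2\le\rho^{-2}\|\nabla v\|^2+C\varepsilon^2\rho^7\le\rho^{-2}t^{-4}D+C\varepsilon^2\rho^7 .
$$

Take $\rho=\eta^{-2}t^{-1/2}$. Together with (16), these two inequalities give

$$
\int\sigma^3|v|^2\le C\eta\,\Big(\frac Et+D\Big)+C\eta^{-17}\varepsilon^2t^{-1/2}.
$$

Inserting (i)–(iv) into (17), we get, with $C_1$ absolute,

$$
E'+2D\le C_1(a+\sqrt\varepsilon+\eta)\Big(\frac Et+D\Big)+C\eta^{-17}\varepsilon^2t^{-1/2}.
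$$

Fix $\eta$, and the upper bounds on $a$ and $\varepsilon$, so that $C_1(a+\sqrt\varepsilon+\eta)\le\frac14$. Then

$$
E'\le\frac E{4t}+C\varepsilon^2t^{-1/2},\qquad\text{that is,}\qquad(t^{-1/4}E)'\le C\varepsilon^2t^{-3/4}.
$$

Since $E(1)\le C\varepsilon^2$ by (10), integration gives $E(t)\le C\varepsilon^2t^{1/2}$. ∎

## 5. Proof of Theorem 1

**Global existence and decay.** Choose $a_0$ and $\varepsilon_0$ so that Proposition 4 applies. Let $q$ be the unique maximal solution given by Lemma 3. If $\varepsilon=0$, then $q=0$. Otherwise (H) holds strictly at $t=1$, because $\varepsilon<\sqrt\varepsilon$. On any interval $[1,t_1]$ where (H) holds, Proposition 4 and (11) give

$$
\|\sigma^2q\|\le\|\sigma^2k\|+\|\sigma^2r\|\le C_2\,\varepsilon\,t^{3/4}, \tag{18}
$$

with $C_2$ absolute. Decrease $\varepsilon_0$ so that $C_2\sqrt{\varepsilon_0}\le\frac12$. Then (18) improves (H) by a factor of two. By continuity, (H) holds on the whole interval of existence.

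In particular $\|q\|_{L^2(4)}$ stays bounded on bounded time intervals, so the solution is global by Lemma 3. Finally, (8) and Proposition 4 give

$$
\mathcal R(\tau)\le C_0\,\varepsilon\,t^{-3/2}=C_0\,\varepsilon\,e^{-\frac32(\tau-\tau_0)} .
$$

**Optimality.** Take $W_0=\mu\,\partial_1f_3$ with $\mu>0$ small. Then $b=0$, $r=q$, $\varepsilon\le C\mu$, and $|\hat q(1,\xi)|\ge\mu\,\xi_1^2e^{-|\xi|^2}$. By (13) and (18), the right side of (14) is bounded by $C\mu^2|\xi|^2t^{-3/2}$. Duhamel's formula gives

$$
|\hat q(t,\xi)|\ge\mu\,\xi_1^2e^{-t|\xi|^2}-C\mu^2|\xi|^2 .
$$

For small $\mu$, this is at least $c\mu|\xi|^2$, with $c>0$, on the set where $|\xi|\le t^{-1/2}$ and $|\xi_1|\ge|\xi|/2$. Hence $\|q(t)\|\ge c'\mu\,t^{-7/4}$ for some $c'>0$. By (8),

$$
\mathcal R(\tau)\ge t^{1/4}\|q(t)\|\ge c'\mu\,e^{-\frac32(\tau-\tau_0)}\qquad\text{for all }\tau\ge\tau_0 .
$$

This completes the proof. ∎
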